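# Which Coxeter orbifolds are leaf spaces of simply connected manifolds?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alexandrino and Töben proved that a polar foliation with compact leaves on a simply connected manifold has a simply connected Coxeter orbifold as its leaf space. Lytchak extended this theorem and asked which Coxeter orbifolds occur. We find new obstructions and prove a converse. This answers the question for every compact Coxeter orbifold in which no two walls meet both at angle π/2 and at angle π/4, in particular for all compact good ones. In the same class we determine the orbit spaces of isometric actions and of polar actions.

## 1. Introduction

Manifolds are connected and complete. A *foliation* is a singular Riemannian foliation with closed leaves. An *action* is a proper isometric action of a connected Lie group. Sections of polar actions may be immersed.

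A *Coxeter orbifold* $Q$ is a Riemannian orbifold whose local groups are reflection groups. We call it *simply connected* if its underlying space is, and write $Q^\circ$ for its interior. A *wall* is a component of the stratum of codimension one, and a *corner* is a component of the stratum of codimension two. A corner of angle $\pi/m$ has *order* $m$. Its two sides lie in walls $i,j$, possibly equal. Let $m(i,j)$ be the set of orders of all corners between $i$ and $j$.

### Known results

Alexandrino and Töben [AT] proved that a polar foliation with compact leaves on a simply connected manifold has no exceptional leaves, and that its leaf space is a simply connected Coxeter orbifold.

Lytchak [L1, Theorem 1.2] removed the assumption on the leaves; see also [Al]. He also treated non-polar foliations of simply connected manifolds. If the leaf space is an orbifold, it is a Coxeter orbifold exactly when there are no exceptional leaves, and this holds whenever it is good [L1, Theorem 1.8]. A simply connected Coxeter orbifold is good exactly when $m(i,i)=\emptyset$ and $|m(i,j)|\le1$ for all $i,j$ [L1, §1]. Münzner's theorem restricts the orders to $2,3,4,6$; see [L2, GZ].

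Lytchak asked which simply connected Coxeter orbifolds are leaf spaces of simply connected manifolds [L1, §1]. Examples come from symmetric spaces and, for right-angled polytopes, from torus actions [DJ]. Grove and Ziller [GZ] construct a polar action from an orbifold together with a compatible system of isotropy groups, but that system must be given. I know of no earlier general existence theorem.

### New results

Consider two conditions on a Coxeter orbifold.

**(C1)** For every wall, $m(i,i)\subset\{2\}$. For $i\ne j$, either $m(i,j)\subset\{2,4\}$ or $m(i,j)\subset\{3,6\}$.

**(C2)** If $6\in m(i,j)$, then $i$ and $j$ are not joined by a chain of corners of order 3.

**Theorem 1.** *If a Coxeter orbifold is the leaf space of a foliation on a simply connected manifold, it satisfies (C1). If the leaves are the orbits of an action, it also satisfies (C2).*

Call $Q$ *unmixed* if no set $m(i,j)$ contains both 2 and 4.

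**Theorem 2.** *Let $Q$ be a compact, simply connected, unmixed Coxeter orbifold, with any Riemannian metric.*

1. *$Q$ is isometric to the leaf space of a foliation on a simply connected manifold if and only if (C1) holds. The manifold can be chosen compact.*
2. *$Q$ is isometric to the orbit space of an action on a simply connected manifold if and only if (C1) and (C2) hold. The manifold and the group can be chosen compact.*
3. *$Q$ is isometric to the orbit space of a polar action on a simply connected manifold if and only if $Q$ is good and (C1) and (C2) hold. The manifold and the group can be chosen compact if no local group has a factor of type $E_8$.*

Leaf spaces of simply connected manifolds are simply connected, since paths lift and leaves are connected. Together with the quoted results, Theorem 2 therefore turns the conclusion of [AT] into a characterization.

**Corollary 3.** *A compact good Riemannian orbifold is the leaf space of a foliation on a simply connected manifold if and only if it is a simply connected Coxeter orbifold with all orders in $\{2,3,4,6\}$.*

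For example, the hyperbolic triangle with angles $\pi/3,\pi/3,\pi/6$ is the leaf space of a foliation on a compact simply connected manifold. It is not the orbit space of any action on a simply connected manifold. Among bad orbifolds, a disc with one corner occurs exactly when the order is 2. A disc with two corners occurs for the orders $(3,6)$, but not for $(2,3)$.

I do not settle the existence problem for mixed or noncompact $Q$. I also do not know whether a polar foliation can violate (C2), or whether the $E_8$ restriction is necessary.

The "only if" parts of Theorem 2 follow from Theorem 1 and the fact that orbit spaces of polar actions are good. Section 2 proves Theorem 1. Sections 3–5 construct actions from Clifford algebras. Sections 6–7 produce the remaining foliations by a surgery that halves an angle.

## 2. The obstructions

Let $Q=M/\mathcal F$ be as in Theorem 1. The slice foliations are isoparametric [LT], and there are no exceptional leaves [L1]. The holonomy of a leaf acts trivially on the chamber of its slice foliation. Indeed, a nontrivial finite group of isometries of a chamber fixes an interior point, which would give an exceptional leaf.

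By the slice theorem [MR], the slice foliations are therefore as follows, up to a trivial factor.

* Over a wall $i$, the leaves are concentric spheres of a fixed dimension $\mu_i\ge1$.
* Over a corner of order $m$ between $i$ and $j$, the foliation is the cone over a family of isoparametric hypersurfaces with $m$ principal curvatures and multiplicities $\mu_i,\mu_j$.

We use the following results of Cartan, Münzner, Abresch, Takagi, Ozeki–Takeuchi, Dorfmeister–Neher and Miyaoka; see [CR, Chapter 3] and [My2]. We have $m\in\{2,3,4,6\}$. If $m=2$, the hypersurface is a product of spheres. If $m\in\{3,6\}$, then $\mu_i=\mu_j$. If $m\ge3$ and $\mu_i=\mu_j=\mu$, the hypersurface is a principal isotropy orbit of a symmetric space with root system $A_2$, $B_2$ or $G_2$ and all multiplicities $\mu$. Here $\mu\in\{1,2\}$, or $m=3$ and $\mu\in\{4,8\}$.

### Proof of (C1)

We use characteristic classes of the focal sphere bundles, as Grove and Halperin [GH] do in codimension one.

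The regular part of $M$ is a fibre bundle over the simply connected manifold $Q^\circ$. This canonically identifies the homology groups of all regular leaves $L$.

A regular leaf close to a leaf $L_x$ over the wall $i$ is an $S^{\mu_i}$-bundle over $L_x$. Let $s_i\in H_{\mu_i}(L;\mathbb Z_2)$ be the class of a fibre. Let $w_i\in H^{\mu_i}(L;\mathbb Z_2)$ be the pullback of the Stiefel–Whitney class $w_{\mu_i}(\nu L_x)$. By the slice theorem, these classes are locally constant in $x$, so they depend only on $i$.

When $\mu_i=\mu_j$, put $\varepsilon_{ij}=\langle w_j,s_i\rangle$. Then $\varepsilon_{ii}=0$, because a fibre projects to a point.

Suppose that $\mu_i=\mu_j=\mu$ and that $i,j$ meet in a corner of order $m$. A slice at that corner is transverse to the leaves. Hence $s_i$ is the image of the corresponding class of the isoparametric hypersurface in the slice, and $w_j$ restricts to the corresponding class there. So $\varepsilon_{ij}$ is the top Stiefel–Whitney number of the $j$-th curvature distribution on an $i$-th curvature sphere.

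For $m=2$ this number is zero. For $m\ge3$ it is the Cartan integer $a_{ij}=\langle\alpha_j,\alpha_i^\vee\rangle$ modulo 2. Indeed, for $\mu=1$ the bundle has holonomy $(-1)^{a_{ij}}$; for $\mu=2$ it has Euler number $\pm a_{ij}$; and for $\mu=4,8$ it is the Hopf bundle of a projective line. Thus, up to order,
$$
(\varepsilon_{ij},\varepsilon_{ji})=
\begin{cases}(0,0),&m=2,\\ (0,1),&m=4,\\ (1,1),&m=3,6.\end{cases}
$$
The left side does not depend on the corner. For $i=j$ this forces $m=2$. If $m(i,j)$ contains 3 or 6, then $\mu_i=\mu_j$, and the formula excludes 2 and 4. ∎

### Proof of (C2)

Let $G$ be the acting group and $B$ the Killing form of its Lie algebra. Suppose a chain of corners violates (C2). All its walls have the same multiplicity $\mu\in\{1,2\}$.

For such a wall $i$, choose a point over it. Consider the elements $X$ of its isotropy algebra that act on the slice by rotating one plane with unit speed and fixing its orthogonal complement. Let $\lambda_i$ be the infimum of $-B(X,X)$ over these elements. Slice representations along a wall are conjugate, so $\lambda_i$ depends only on $i$.

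At a corner of order 3 or 6 between such walls, write the isotropy algebra as a sum of ideals $\mathfrak n\oplus\mathfrak s$, where $\mathfrak n$ is the kernel of the slice representation. By the classification in [HL], $\mathfrak s$ is $\mathfrak{so}(3)$ or $\mathfrak{so}(4)$ if $\mu=1$, and $\mathfrak{su}(3)$ or $\mathfrak g_2$ if $\mu=2$. The form $-B$ is positive definite on $\mathfrak s$ and semidefinite on $\mathfrak n$, and these ideals are orthogonal. So the numbers $\lambda$ of the two adjacent walls can be computed in $\mathfrak s$.

If $\mu=2$, the representation is the adjoint one, and the two numbers are proportional to the squared lengths of the simple coroots. They agree for order 3 and differ for order 6.

If $\mu=1$ and the order is 3, the two isotropy circles are conjugate in $SO(3)$ and rotate their slices with equal speed. The two numbers agree.

If $\mu=1$ and the order is 6, then $\mathfrak s=\mathfrak{sp}(1)\oplus\mathfrak{sp}(1)$ has roots $\pm2a,\pm2b$ and acts on $\mathbb R^8$ with weights $\pm3a\pm b$ and $\pm a\pm b$. Principal isotropy groups are finite. The isotropy circles of the two walls are thus the circles with a zero weight, generated by $(a,b)=(1,1)$ and $(1,3)$.

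Their rotation speeds on $\mathbb R^8$ are $(4,2,2,0)$ and $(6,4,2,0)$. On the tangent spaces of the singular orbits the speeds are $(2,2)$ and $(2,6)$. So both rotate their slices with speed 4. Since $-B=c_1a^2+c_2b^2$ with $c_1,c_2>0$, the two numbers differ.

Thus $\lambda$ is constant along the chain but differs at its ends, a contradiction. ∎

## 3. Local models

Let $A=(a_{jl})_{j,l\in J}$ be a Cartan matrix of finite type, with Weyl group $W$. Let $\mathfrak g(A)=\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition of the split real Lie algebra, with Chevalley generators satisfying $[h_j,e_l]=a_{jl}e_l$.

The algebra $\mathfrak k=\mathfrak k(A)$ has a basis $b_\alpha=e_\alpha-f_\alpha$ indexed by the positive roots. Each $b_\alpha$ is conjugate to some $\pm b_j$, where $b_j=e_j-f_j$. Let $K(A)$ be the simply connected group with Lie algebra $\mathfrak k$.

Add a trivial summand to $\mathfrak p$ and to its Cartan subspace to obtain $V\supset\mathfrak a$. We use four known facts.

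**(F1)** We have $V/K(A)=\mathfrak a/W$, and the singular set of $V$ has codimension at least two. The stabilizer of a vector $v$ in the closed chamber is generated by all the elements $\exp\pi b_j$ and by the groups $\exp\mathbb Rb_j$ with $\alpha_j(v)=0$. The slice at $v$ is the model of the subdiagram $\{j:\alpha_j(v)=0\}$. The normalizer of $\mathfrak a$ is generated by the $\exp(\frac\pi2b_j)$. The element $\exp(\frac\pi2b_\alpha)$ induces the reflection in $\alpha$, and $\exp\pi b_j$ multiplies $e_l,f_l$ by $(-1)^{a_{jl}}$. See [Kn, Chapter VII].

**(F2)** Smooth $W$-invariant functions on $\mathfrak a$ extend uniquely to smooth invariant functions on $V$. Smooth $W$-equivariant maps $\mathfrak a\to\mathfrak a$ extend uniquely to smooth equivariant maps $V\to V$. This is the restriction theorem of [Mi] in degrees 0 and 1.

**(F3)** Every $W$-invariant Riemannian metric on $\mathfrak a$ extends to an invariant metric on $V$ for which $\mathfrak a$ is orthogonal to the orbits (Mendes [Me]).

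**(F4)** The algebra $\mathfrak k$ is presented by the generators $b_j$ and the relations $P_{-a_{jl}}(\operatorname{ad}b_j)b_l=0$ for $j\ne l$, where
$$P_a(t)=\prod_{r=0}^a\bigl(t-\sqrt{-1}\,(a-2r)\bigr).$$
This is Berman's theorem; see [HKL, §2].

A *split chart* at $x\in Q$ is an orbifold chart, centred at $x$, of the form $\mathfrak a/W$ for such a model. It gives a map $\kappa:\mathcal B\to Q$ on an invariant neighbourhood $\mathcal B$ of $0\in V$.

Call a map $\pi:M\to Q$ *standard at $p$* if near $p$ it equals $\kappa\circ s$, for some split chart and some submersion $s$ into $\mathcal B$ with $s(p)=0$. Call it *standard* if this holds at every point. We use the following criterion.

**(S)** Let a compact group $K$ act freely on a manifold $X$, and linearly on $V$ preserving $\kappa$. Let $f:X\to\mathcal B$ be an equivariant submersion. Then the induced map $X/K\to Q$ is standard at the points of $f^{-1}(0)/K$.

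Indeed, $df$ kills the orbit directions along $f^{-1}(0)$. So the restriction of $f$ to a local section of $X\to X/K$ is a submersion there.

**Lemma 4.** *Let $\pi:M\to Q$ be a standard map from a closed manifold to a compact simply connected Coxeter orbifold. Then the fibres are connected, and $\pi_1(L)\to\pi_1(M)$ is onto for a regular fibre $L$. For every metric on $Q$, there is a metric on $M$ for which the fibres form a foliation with leaf space isometric to $Q$. It can be chosen invariant under a given compact group preserving each fibre.*

*Proof.* The map $\pi$ is open and closed, hence onto. The complement of $M^\circ=\pi^{-1}(Q^\circ)$ has codimension at least two. So $M^\circ$ is connected and $\pi_1(M^\circ)\to\pi_1(M)$ is onto. Since $M^\circ$ is a bundle over the simply connected $Q^\circ$, the first assertions hold for regular fibres. Every other fibre is a Hausdorff limit of regular ones, so it is connected too.

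By (F3), each point of $M$ has a neighbourhood with a smooth metric for which $\pi$ is a Riemannian submersion over $Q^\circ$. This condition says that $\pi^*$ is isometric on covectors, so it is convex in the dual metric. Patching dual metrics, and averaging them if required, gives a global metric with this property.

Distances between regular points can be computed with curves in $M^\circ$ and $Q^\circ$. Horizontal lifting therefore gives
$$d(p,\pi^{-1}(y))=d(\pi(p),y)$$
for regular $p$ and $y$. Density and compactness extend this to all $p$ and $y$. The fibres are locally preimages of orbits under submersions, so they form a smooth singular foliation. They are equidistant, so it is Riemannian. ∎

If $\pi_1(L)$ is finite, Lemma 4 also applies to the universal cover of $M$. So for Theorem 2(1) it suffices to construct a standard map, on a closed manifold, whose regular fibre has finite fundamental group.

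## 4. Representations

In Sections 4 and 5, $Q$ is as in Theorem 2 and satisfies (C1) and (C2). Let $I$ be its finite set of walls. We assume $I\neq\emptyset$, since otherwise we can take $M=Q$. Each $m(i,j)$ has at most one element. Call it $m_{ij}$, and put $m_{ij}=2$ if the set is empty.

We adapt the generalized spin representations of Hainke, Köhl and Levy [HKL]. Their covering diagrams require a symmetrizable Cartan matrix. The following graph avoids that requirement.

### The graph

Divide $I$ into classes by chains of corners of order 3. Choose positive even integers $d_i$ that are constant on classes, differ between classes, and satisfy $\max d_i\le2\min d_i$.

For each pair with $m_{ij}\in\{4,6\}$, declare one member *long*. If $m_{ij}=6$, choose the one with smaller $d$; this is possible by (C2).

Let $\Gamma$ be a graph on a disjoint union of sets $I_i$ with $|I_i|=d_i$. There are no edges inside $I_i$. Between $I_i$ and $I_j$, choose edges as follows.

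* If $m_{ij}=2$, there are none.
* If $m_{ij}=3$, they form a perfect matching.
* If $m_{ij}=4$ and $i$ is long, each vertex of $I_j$ has one neighbour in $I_i$, and each vertex of $I_i$ has 0 or 2 neighbours in $I_j$.
* If $m_{ij}=6$ and $i$ is long, each vertex of $I_j$ has one neighbour in $I_i$, and each vertex of $I_i$ has 1 or 3 neighbours in $I_j$.

Our choice of the $d_i$ makes this possible, and forces the values 2 and 3 to occur in the last two cases.

For $i\ne j$, let $-a_{ij}$ be the largest number of neighbours in $I_i$ of a vertex of $I_j$, and put $a_{ii}=2$. The number of neighbours in $I_i$ of any vertex of $I_j$ is congruent to $a_{ij}$ modulo 2.

Suppose that elements $Y_v$ of a Lie algebra satisfy
$$[Y_v,[Y_v,Y_w]]=-Y_w\ \text{ for adjacent }v,w,\qquad [Y_v,Y_w]=0\ \text{ otherwise}.\tag{1}$$
Then the sums $X_i=\sum_{v\in I_i}Y_v$ satisfy
$$P_{-a_{ij}}(\operatorname{ad}X_i)X_j=0\qquad(i\ne j).\tag{2}$$
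To see this, let $w\in I_j$ have $r$ neighbours in $I_i$. The operators $\operatorname{ad}Y_v$, $v\in I_i$, commute. By (1), $Y_w$ is a sum of joint eigenvectors, with eigenvalues $\pm\sqrt{-1}$ for the neighbours and $0$ for the other vertices. Hence $P_r(\operatorname{ad}X_i)Y_w=0$, and $P_r$ divides $P_{-a_{ij}}$.

### Two solutions of (1)

Let $C$ be the real algebra with generators $\gamma_v$, $v\in\Gamma$, where $\gamma_v^2=-1$, adjacent generators anticommute, and all other pairs commute. It is graded by $\mathbb Z_2^\Gamma$, with one basis monomial in each degree. Declare these monomials orthonormal and let $C$ act on itself from the left. Then
$$Y_v=\tfrac12\gamma_v$$
is a skew-symmetric solution of (1).

The second solution is needed only for $E_8$. It is the spin-3/2 representation, in the form due to Kleinschmidt–Nicolai and Lautenbacher–Köhl; see [LK]. Let $s_v$ be the generating reflections of the simply laced Coxeter group of $\Gamma$, acting on $\mathbb R^\Gamma$. Put
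$$\tau_v=s_v-\tfrac12,\qquad Y'_v=\tau_v\otimes\gamma_v.$$

For adjacent $v,w$, relation (1) amounts to the anticommutator identity $\{\tau_v,\{\tau_v,\tau_w\}\}=\tau_w$. This is clear on the common fixed space of $s_v,s_w$. On the complementary plane, $\tau_v$ has eigenvalues $\frac12,-\frac32$. In an eigenbasis, the double anticommutator changes only the diagonal entry belonging to $-\frac32$. That entry of $\tau_w$ is $\frac12-\frac12=0$, so the identity holds.

Looking at the eigenspaces of $s_v$ gives
$$\exp(\tfrac\pi2Y'_v)=s_v\otimes\exp(\tfrac\pi2Y_v),\qquad \exp\pi Y_v=\gamma_v,\qquad\exp\pi Y'_v=1\otimes\gamma_v.\tag{3}$$

**Lemma 5.** *Let $\Delta\subset\Gamma$ be an induced subgraph that is a simply laced Dynkin diagram, possibly disconnected. Let $\rho,\rho'$ be the representations of $K(\Delta)$ given by $b_v\mapsto Y_v$ and $b_v\mapsto Y'_v$.*

*(a) The map $d\rho$ is injective.*

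*(b) Suppose $\rho(k)$ is a monomial up to sign. If $\Delta$ has no component $E_8$, or if $\rho'(k)=1\otimes\rho(k)$, then $k$ fixes $\mathfrak a$ pointwise.*

*Proof.* (a) Let $R$ be the root lattice, with roots of squared length 2. Distinct positive roots $\alpha,\beta$ are distinct modulo $2R$. Otherwise both $|\alpha\pm\beta|^2$ would be at least 8, whereas their sum is 8.

By the grading, $\gamma_\alpha:=2\,d\rho(b_\alpha)$ is a multiple of the monomial of degree $\alpha$ modulo 2. It is conjugate to some $\pm\gamma_v$, so the multiple is $\pm1$. This proves (a).

(b) Multiply $k$ by suitable elements $\exp\pi b_v$. By (3) we may then assume $\rho(k)=1$, and in the second case also $\rho'(k)=1$. By (a), $k$ is central.

The algebra generated by the $\gamma_v$, $v\in\Delta$, is the tensor product of the algebras of the components. So each component of $k$ has image $\pm1$. For a component $A_1$, this means it lies in $\exp(2\pi\mathbb Zb_v)$ and acts trivially on $\mathfrak p$. For any other component, $\mathfrak p$ is absolutely irreducible, so $k$ acts on it by $\pm1$.

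In particular, $k$ normalizes $\mathfrak a$ and induces some $w\in W$. By (F1) and (3), $\rho'(k)=w\otimes1$. This settles the second case.

For the first case, suppose $k$ acts by $-1$ on some component, of rank $r$, and restrict to that component. Then $-1\in W$ is the product of the reflections in $r$ mutually orthogonal roots $\beta_1,\dots,\beta_r$. By (F1),
$$\prod_l\rho\bigl(\exp\tfrac\pi2b_{\beta_l}\bigr)=2^{-r/2}\prod_l(1+\gamma_{\beta_l})$$
is a monomial up to sign.

Expand the product. The number of terms of a given degree is at most the number of subsets of $\{\beta_l\}$ whose sum lies in $2R$. Halving these sums shows that this number is at most
$$\Bigl[R:\sum_l\mathbb Z\beta_l\Bigr]=2^{r/2}/\sqrt{\det A},$$
where $A$ is the Cartan matrix of the component. So every coefficient has absolute value at most $1/\sqrt{\det A}$. Hence $\det A=1$, and the component is $E_8$. ∎

### Restriction to a point of $Q$

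Let $J_x$ be the set of local walls at $x\in Q$. Each $j\in J_x$ lies in a wall $\bar j\in I$. Define a Cartan matrix $A_x$ on $J_x$: for $j\neq l$ its entry is $a_{\bar j\bar l}$ if $\bar j\ne\bar l$, and 0 otherwise. By (C1), its Weyl group is the local group at $x$.

**Lemma 6.** *Let $J\subset J_x$ be a subset on which $j\mapsto\bar j$ is injective. The induced graph $\Gamma_J$ on $\bigcup_{j\in J}I_{\bar j}$ is a simply laced Dynkin diagram, with a component $E_8$ only if $J$ has one. The homomorphism*
$$\phi:\mathfrak k(A_x|_J)\to\mathfrak k(\Gamma_J),\qquad b_j\mapsto\sum_{v\in I_{\bar j}}b_v,$$
*is injective. On the group level, if $\phi(k)$ fixes the Cartan subspace pointwise, then so does $k$.*

*Proof.* Over a simply laced component of $J$, the graph consists of copies of that component. Over a component $B_r,C_r,F_4$ or $G_2$, it contains at least one copy of the usual unfolding $D_{r+1},A_{2r-1},E_6$ or $D_4$, respectively. Its remaining components are of type $A$.

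The map $\phi$ exists by (2) and (F4). Project onto one copy or unfolding for each component of $J$. The resulting map is the restriction of the usual folding embedding of split Lie algebras, which takes Cartan subspace into Cartan subspace. Both assertions follow. ∎

Walls that meet themselves require a twist. For a unit vector $n\in\mathbb R^N$, let $D(n)$ be the involution of $\Lambda^*\mathbb R^N$ induced by the reflection in $n^\perp$.

**Lemma 7.** *Use $Y_v=\gamma_v/2$, and let $n_j$, $j\in J_x$, be orthonormal vectors. Then $b_j\mapsto X_{\bar j}\otimes D(n_j)$ defines an injective representation of $\mathfrak k(A_x)$.*

*Proof.* The $D(n_j)$ are commuting involutions, and each $P_a$ is even or odd. So (2) gives the relations (F4).

The products of distinct $D(n_j)$ are linearly independent. Hence the kernel is graded for the $\mathbb Z_2^{J_x}$-grading of $\mathfrak k(A_x)$. No root lies in twice the root lattice, so each graded piece belongs to a single component $J$ of the diagram.

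If $J$ is simply laced, the pieces are the lines $\mathbb Rb_\alpha$. These are conjugate to the lines $\mathbb Rb_j$ and so are not in the kernel.

Otherwise $J$ is a path with exactly one multiple edge. Two local walls in the same wall have identical edges to all other vertices, which is impossible in such a path. So $j\mapsto\bar j$ is injective on $J$, and Lemmas 5(a) and 6 show that no nonzero homogeneous element is killed. ∎

## 5. Construction of the actions

The gluing below follows the idea of [GZ]. We give the details because we need to allow finite kernels and varying isotropy groups.

### Proof of Theorem 2(2)

**Step 1: the vectors $n_j$.** Cover $Q$ by finitely many chart domains $U_a$. Choose smooth functions $\psi_a\ge0$, compactly supported in $U_a$, with no common zero. Let $\mathbb R^N$ have an orthonormal basis $e_{a,l}$, where $l$ runs over the walls of the chart $U_a$.

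For $j\in J_x$ and $y$ near $x$, let $n_j(y)$ be the normalization of
$$\sum_{a:\,x\in U_a}\psi_a(y)\,e_{a,l_a(j)},$$
where $l_a(j)$ is the wall of $U_a$ containing $j$. These vectors are smooth in $y$ and orthonormal for $j\in J_x$. The germs defined at nearby points of a local wall agree.

**Step 2: the groups.** Let $G=SO(C\otimes\Lambda^*\mathbb R^N)$. Put $c_i=\prod_{v\in I_i}\gamma_v$, and let $H\subset G$ be the finite group generated by the $c_i\otimes1$. Since $d_i$ is even,
$$\exp\bigl(\pi X_i\otimes D(n)\bigr)=c_i\otimes1\quad\text{for every }n.$$
Also $c_iX_jc_i^{-1}=(-1)^{a_{ij}}X_j$. Thus each $h\in H$ conjugates $X_j$ to $\chi_j(h)X_j$, for a sign character $\chi_j$.

Choose a split chart $\kappa_x:\mathcal B_x\to Q$ of type $A_x$, with $\mathcal B_x\subset V_x$. Let $\sigma(h)\in O(V_x)$ be induced by the automorphism multiplying $e_j,f_j$ by $\chi_{\bar j}(h)$. Let $K_x\subset G\times O(V_x)$ be generated by $\hat H=\{(h,\sigma(h)):h\in H\}$ and the circles
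$$t\mapsto\bigl(\exp(tX_{\bar j}\otimes D(n_j(x))),\ \exp(t\operatorname{ad}b_j)\bigr),\qquad j\in J_x.$$

The circles generate a connected group with Lie algebra $\mathfrak k(A_x)$, normalized by $\hat H$. This group is the product of its compact semisimple part and the circles, so $K_x$ is compact. By Lemma 7, the projection $K_x\to G$ has finite kernel. Let $\bar K_x$ be its image.

At $t=\pi$ each circle lies in $\hat H$. So by (F1), the stabilizer in $K_x$ of a vector $v$ in the closed chamber is generated by $\hat H$ and the circles with $\alpha_j(v)=0$. In particular, the pointwise stabilizer of $\mathfrak a$ is $\hat H$, which embeds in $G$.

**Step 3: an orbifold.** Put
$$O=(G\times Q)/\sim,\qquad(g,y)\sim(gk,y)\ \text{ for }k\in\bar K_y.$$
Near $x$, choose a smooth map $u_x$ into $SO(N)$ with $u_x(x)=1$ and $u_x(y)n_j(x)=n_j(y)$ for all $j\in J_x$. Regard its values as elements of $G$; they commute with $H$. Shrink $\mathcal B_x$ accordingly. By Step 2, the formula
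$$[g,v]\mapsto[g\,u_x(\kappa_xv)^{-1},\kappa_xv],\qquad v\text{ in the closed chamber},$$
identifies $(G\times\mathcal B_x)/K_x$ with the part of $O$ over $\kappa_x(\mathcal B_x)$. The $K_x$-action has finite stabilizers and is free over $Q^\circ$, so this quotient is an effective orbifold.

We check compatibility with the chart at $y=\kappa_x(v)$. Identify the slice at $v$ with $V_y$. Conjugation by $u_x(y)$ and restriction to the slice map the stabilizer of $v$ onto $K_y$. An element of the kernel fixes $\mathfrak a$ and has trivial image in $G$, so it is trivial. We may therefore identify these two groups.

The change of orbifold charts of $Q$ lifts to a $W_y$-equivariant germ of a diffeomorphism that preserves chambers. By (F2), it extends to a germ of a diffeomorphism $\psi$ of the slices. This extension is $K_y$-equivariant, since $\hat H$ fixes $\mathfrak a$ and normalizes the identity component. The transition map is induced by
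$$(g,w)\mapsto\bigl(g\cdot(u_y^{-1}u_x)(\kappa_yw),\ \psi(w)\bigr).$$
It is smooth by (F2). It is equivariant because every value of $u_y^{-1}u_x$ takes $n_j(x)$ to $n_j(y)$ for $j\in J_y$. By the slice theorem it induces a local isomorphism of orbifolds.

Thus $O$ is a compact effective $G$-orbifold with orbit space $Q$. Over $Q^\circ$ it equals $G/H\times Q^\circ$.

**Step 4: a manifold.** Give $O$ an invariant metric, and let $M_1$ be a component of its orthonormal frame bundle. This is a closed manifold. Over a chart, the frame bundle is the free $K_x$-quotient of the bundle of frames normal to the $K_x$-orbits in $G\times\mathcal B_x$. So $M_1\to Q$ is standard by (S).

Its fibres are connected by Lemma 4, and are therefore the orbits of $G\times SO(\dim O)$. Regular orbits have finite isotropy groups, hence finite fundamental group. So the universal cover $M$ of $M_1$ is compact, and a finite cover of the group acts on it. Lemma 4, applied to $M$, shows that the fibres are again orbits and gives an invariant metric with orbit space $Q$. ∎

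### Proof of Theorem 2(3)

Now $Q$ is good, so $j\mapsto\bar j$ is injective on every $J_x$. Repeat Steps 2 and 3 without the factor $\Lambda^*\mathbb R^N$, and with $u_x=1$.

* If no $E_8$ occurs, use $Y_v$ and $G=SO(C)$.
* Otherwise use $Y_v\oplus Y'_v$ and $G=SL\bigl(C\oplus(\mathbb R^\Gamma\otimes C)\bigr)$. By (3), the finite group $H$ is now generated by the $c_i\oplus(1\otimes c_i)$.

We claim that $K_x\to G$ is injective. An element of the kernel is the product of an element of $\hat H$ and the image of some $k\in K(A_x)$. The image of $k$ in $G$ then lies in $H$. By Lemmas 5(b) and 6, $k$ fixes $\mathfrak a$ pointwise. So the kernel element lies in $\hat H$ and is trivial. Hence $O$ is a manifold, with a proper cocompact $G$-action.

On $\mathcal B_x$, take the metric given by (F3) for the metric of $Q$, averaged over $\hat H$. On $G$, take a left-invariant, right-$\bar K_x$-invariant metric. For the quotient metric on $(G\times\mathcal B_x)/K_x$, the two factors of $G/H\times Q^\circ$ are orthogonal, and the second carries the metric of $Q$. A partition of unity pulled back from $Q$ gives a global invariant metric with the same properties.

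This metric is complete, and its orbit space is isometric to $Q$. The horizontal distribution on the regular part is integrable, so the action is polar by Boualem's theorem; see [GZ, §1].

Finally, $\pi_1(O)$ is a quotient of the finite group $\pi_1(G/H)$. A finite cover of $G$ therefore acts polarly on the universal cover of $O$. The part of this cover over $Q^\circ$ is connected, so it is the product of $Q^\circ$ with a single orbit. Thus the deck group acts trivially on the new orbit space, which is again $Q$. ∎

## 6. A lemma on sphere bundles

The first half of the next proof is a fibrewise version of Mazur's argument [Ma]. The idea of multiplying by a manifold of Euler characteristic zero is familiar from Whitehead torsion and from the fibre smoothing theorem of Casson and Gottlieb [CG]. We use $S^3$ to keep the fibres simply connected. Write $T_v$ for the vertical tangent bundle.

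**Lemma 8.** *Let $E,E'\to Y$ be fibre homotopy equivalent smooth bundles, where $E,E',Y$ are closed and $\dim E=\dim E'$. Let $\xi\to E$ and $\xi'\to E'$ be vector bundles of rank $k$ such that $T_vE\oplus\xi$ and $T_vE'\oplus\xi'$ are trivial. If $k$ is large enough in terms of $\dim E$, then $S(\xi)\times S^3$ and $S(\xi')\times S^3$ are isomorphic smooth bundles over $Y$.*

*Proof.* All embeddings and isotopies below are over $Y$.

By general position, a smooth fibre homotopy equivalence $E\to E'$ lifts to an embedding $E\to\operatorname{int}D(\xi')$. Its normal bundle is stably isomorphic to $\xi$, hence isomorphic to $\xi$ since $k$ is large. A tubular neighbourhood gives an embedding $a:D(\xi)\to\operatorname{int}D(\xi')$. A homotopy inverse similarly gives $a':D(\xi')\to\operatorname{int}D(\xi)$.

On the zero section, $a'a$ is homotopic to the inclusion, hence isotopic to it by general position. By isotopy extension and uniqueness of tubular neighbourhoods, the closure of $D(\xi)\setminus a'a(D(\xi))$ is a product $S(\xi)\times[0,1]$ over $Y$. The same holds for $aa'$.

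Let $X$ be the union of the resulting sequence
$$D_0\subset D'_0\subset D_1\subset D'_1\subset\cdots$$
of copies of the two disc bundles. The product regions give proper smooth functions $f,g:X\to[-1,\infty)$ with $\{f\le n\}=D_n$ and $\{g\le n\}=D_n'$. Neither function has fibrewise critical points where it is nonnegative. Their nonnegative level sets are isomorphic to $S(\xi)$ and $S(\xi')$, respectively. The nesting gives $|f-g|\le2$.

For $t\in[-2,2]$, put $u_t(\theta)=\frac12\sin2\theta-t\cos\theta$. Then
$$u_t'(\theta)=1-2\sin^2\theta+t\sin\theta.$$
No critical point has $\sin\theta=0$. All critical points have $\sin\theta>0$ when $t=-2$, and $\sin\theta<0$ when $t=2$.

Choose a smooth function $\chi$ on $[0,1]$ that is 0 near 0 and 1 near 1. On $S^3\subset\mathbb C^2$, put
$$\varphi_t(z)=\chi(|z_1|^2)u_t(\arg z_1)+\chi(|z_2|^2)u_t(\arg z_2)+c\,(1+|z_1|^2).$$
For large $c$ we have $\varphi_t\ge1$, and all critical points lie on the two circles $z_1z_2=0$, where they are critical points of $u_t$.

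The set of pairs $(z,t)$ with $d\varphi_t(z)=0$ thus splits into disjoint compact sets $Z_+$ and $Z_-$, according to the sign of $\sin\theta$. The set $Z_+$ misses $t=2$, and $Z_-$ misses $t=-2$. Choose a smooth function $\beta_t(z)\in[0,1]$ that is 0 near $Z_+\cup\{t=-2\}$ and 1 near $Z_-\cup\{t=2\}$. On $X\times S^3$, define
$$\Psi_t(x,z)=(1-\beta_t(z))f(x)+\beta_t(z)g(x)-R\,\varphi_t(z).$$

For large $R$, zero is a fibrewise regular value of every $\Psi_t$. Indeed, on the zero set we have $f,g\ge R-2>0$. Near $Z_\pm$, the derivative in $x$ is $df$ or $dg$, which is fibrewise nonzero. Elsewhere $|d\varphi_t|$ is bounded below, so the derivative in $z$, namely $(g-f)d\beta_t-R\,d\varphi_t$, is nonzero.

The total zero set is compact, so it is a smooth bundle over $Y\times[-2,2]$. Its restrictions to the two ends are therefore isomorphic over $Y$. They are
$$\{f=R\varphi_{-2}\}\cong S(\xi)\times S^3\quad\text{and}\quad\{g=R\varphi_2\}\cong S(\xi')\times S^3.\qquad∎$$

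## 7. Halving an angle

Let $Q$ be a compact simply connected Coxeter orbifold satisfying (C1). Let $Z$ be the closure of a corner of order 6, between the walls $i\ne j$.

The diagram $G_2$ lies in no larger connected finite Coxeter diagram. So at each point of $Z$, the corner corresponds to a direct factor of the local group. It corresponds to only one factor, since two would force $2\in m(i,j)$. Hence $Z$ is a suborbifold. Its two sides are distinguished by $i\neq j$, so it has a neighbourhood $Z\times\Delta_6$, where
$$\Delta_m=\{z\in\mathbb C:|z|<1,\ 0\le\arg z\le\pi/m\}.$$

Replace this neighbourhood by $Z\times\Delta_3$, using $z\mapsto z^2$. This gives a Coxeter orbifold $Q'$ with the same underlying space, walls and corners. The chosen corner now has order 3, the other orders are unchanged, and $Q'\setminus Z=Q\setminus Z$ as smooth orbifolds.

**Proposition 9.** *Let $\pi':M'\to Q'$ be a standard map on a closed manifold, with regular fibre $L'$. Then there is a standard map $M\to Q$ on a closed manifold, with regular fibre $L'\times F$, where $F$ is simply connected.*

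*Proof.* **Step 1: a normal form.** The model of type $A_2$ is the action of $SO(3)$ on the space $\mathbb R^5$ of traceless symmetric $3\times3$ matrices. The functions $|z|^2$ and $\operatorname{Re}z^3$ on its quotient sector correspond to the squared norm and a multiple $c_0$ of the determinant. The stabilizer of $c_0$ in $O(5)$ is $SO(3)$.

At points of $Z$, split charts of $Q'$ have $V=\mathbb R^5\oplus V''$, and the preimage of $Z$ is $V''$. Hence $N=\pi'^{-1}(Z)$ is a closed submanifold of codimension 5, and $\pi'|_N:N\to Z$ is standard.

Give $Q'$ a metric that is a product near $Z$, flat on the sector. Give $M'$ a metric as in Lemma 4, and let $\nu$ be the normal bundle of $N$. A short normal geodesic realizes the distance to $N$, so it projects to a shortest path from $Z$. Thus, for short $v\in\nu_p$,
$$\pi'(\exp v)=(\pi'(p),q(v)),$$
where $q$ is positively homogeneous and $|q(v)|=|v|$.

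The function $c=\operatorname{Re}q^3$ is smooth by (F2) and homogeneous of degree three. So it is a cubic form on each $\nu_p$.

Write $\pi'=\kappa\circ s$ near $p$. In this split chart, the sector coordinate $z$ lifts to an equivariant map whose linear part is a similarity on the $A_2$-plane and zero on its complement. So the leading Taylor terms of $|z|^2$ and $\operatorname{Re}z^3$ on $V$ are $\lambda^2|\cdot|^2$ and $\lambda^3c_0$ on the summand $\mathbb R^5$, for some $\lambda\ne0$. Since $ds$ induces an isomorphism $\nu_p\to\mathbb R^5$, the pair $(\nu_p,c)$ is isometric to $(\mathbb R^5,c_0)$.

These isometries form a principal $SO(3)$-bundle $P\to N$. After shrinking and rescaling, a tubular neighbourhood of $N$ is $(P\times D^5)/SO(3)$, where $D^5$ is the open unit disc. On it, $\pi'$ is given by $\pi'|_N$ and the quotient map $D^5\to\Delta_3$.

**Step 2: a new tube.** The model of type $G_2$ is the action of $K=SO(4)=Sp(1)\cdot Sp(1)$ on $\mathbb H^2$. One factor acts irreducibly, and the other acts by scalars. As observed by Miyaoka [My1], it is related to the $A_2$ model by the quadratic Hopf map
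$$h:\mathbb H^2\to\mathbb R^5.$$
This is the quotient map of the scalar factor. It is equivariant for the projection $K\to SO(3)$ and induces $z\mapsto z^2$ on the quotient sectors.

Let $K$ act on $P$ through $SO(3)$. It acts freely on $P\times S^7$, with quotient $Y=S(\nu)$.

Let $\Sigma$ be the unit sphere in the sum of $r$ copies of the standard representation $\mathbb R^4$ of $K$. The group $J(Y)$ of stable fibre homotopy classes of sphere bundles is finite [At]. We can therefore choose a large $r$ such that
$$E=(P\times S^7\times\Sigma)/K\longrightarrow Y$$
is fibre homotopically trivial.

The scalar factor acts freely on $\Sigma$, so $K$ acts freely on $P\times\Sigma$. On the closed manifold $(P\times\Sigma)/K$, choose a vector bundle $\xi_0$ of large rank $k$ whose sum with $(P\times T\Sigma)/K$ is trivial. Let $R$ be the product of $S^3$ with the pullback of $S(\xi_0)$ to $P\times\Sigma$. This is a closed manifold with a free $K$-action and an equivariant submersion onto $P$. Put
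$$T=(R\times D^8)/K,\qquad T_0=(R\times\{0\})/K.$$

The Hopf map makes $T\setminus T_0$ a smooth bundle over the punctured tubular neighbourhood $Y\times(0,1)$ of $N$. Its restriction to each copy of $Y$ is $S(\xi)\times S^3$, where $\xi$ is the pullback of $\xi_0$ to $E$. By construction, $T_vE\oplus\xi$ is trivial.

Apply Lemma 8 with $E'=Y\times\Sigma$ and $\xi'$ trivial. It shows that $T\setminus T_0$ is a trivial bundle, with simply connected fibre
$$F=\Sigma\times S^{k-1}\times S^3.$$

**Step 3: gluing.** Use a trivialization to glue $T$ to $(M'\setminus N)\times F$ along $T\setminus T_0$. The result is a closed connected manifold $M$.

Define $\pi:M\to Q$ on $(M'\setminus N)\times F$ by $\pi'$. Define it on $T$ by $\pi'|_N$ and the quotient map $D^8\to\Delta_6$. The definitions agree because $h$ induces $z\mapsto z^2$.

The map $\pi$ is standard outside $T_0$, because $\pi'$ is. Near a point of $N$, take a submersion $U\to V''$ exhibiting $\pi'|_N$ as standard. It gives a $K$-equivariant submersion
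$$R|_U\times D^8\to V''\oplus\mathbb H^2,$$
where $K$ acts trivially on $V''$. By (S), $\pi$ is standard along $T_0$ as well. Its regular fibre is $L'\times F$. ∎

### Proof of Theorem 2(1)

Suppose $Q$ satisfies (C1). Change its corners of order 6, one at a time, into corners of order 3. Each step preserves (C1) and the property of being unmixed. The final orbifold has no corner of order 6, so it satisfies (C2).

Step 4 of Section 5 gives a standard map onto this final orbifold whose regular fibre has finite fundamental group. Applying Proposition 9 to the changed corners in reverse order gives such a map onto $Q$. Lemma 4, applied to the universal cover of its domain, gives a foliation of a compact simply connected manifold with leaf space isometric to $Q$. ∎
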